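# Global Existence of Generalized and Genuine Breathers in Time-Periodic Nonlinear Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong, Pelinovsky and Schneider constructed time-localized states of amplitude $\varepsilon$, called $q$-gap breathers, in a Fermi–Pasta–Ulam–Tsingou lattice with time-periodic stiffness. Their solutions have polynomially small tails and are controlled for polynomially long times. We prove that, for every lattice size and every small $\varepsilon$, such breathers exist on the whole time axis and have quasi-periodic tails of size $e^{-c/\varepsilon}$. The proof uses KAM theory, and we show that the required twist condition always holds. We also construct genuine $q$-gap breathers, which decay to zero in both time directions. For a dense set of critical stiffnesses, the tails can be removed exactly by an exponentially small, spatially uniform, subharmonic correction of the stiffness.

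## 1. Introduction

A discrete breather is periodic in time and localized in space, and its frequency lies in a spectral gap. Modulating a lattice periodically in time opens gaps in the wavenumber $q$ instead. These gaps can carry states that are periodic in space and localized in time. Such $q$-gap breathers were predicted for photonic time crystals in [19] and observed in a phononic lattice in [4]. Recent studies [2, 18] obtain localized pulses from envelope or rotating-wave equations.

The rigorous theory is due to Chong, Pelinovsky and Schneider [5]. For any fixed $M$, they construct solutions that stay within $O(\varepsilon^{M-1})$ of a localized pulse for $|t|\le\varepsilon^{-M+2}$. Their theorem does not cover later times, and in their simulations the pulse returns. They leave open whether genuine breathers, without tails, exist. To our knowledge their result has not been improved.

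Exponentially small tails are known in related problems. Lombardi [13] obtained periodic tails for autonomous reversible systems with one neutral frequency. For wave equations, Groves and Schneider [8] and Lu [14] control small tails globally through a conserved energy. The modulated lattice has many neutral frequencies and no conserved energy, so neither argument applies. Orbits homoclinic to KAM tori are constructed in [11, 12], but there a true homoclinic orbit and a twist condition are assumed.

True homoclinic orbits are exceptional when neutral modes are present [7]. As for embedded solitons [3], one expects to tune one parameter for each neutral mode.

### 1.1. Model equations and physical motivation

We study the undamped lattice of [5], with mass and linear coupling scaled to one:

$$\ddot u_n+k(t)u_n=F(u_{n+1}-u_n)-F(u_n-u_{n-1}),\qquad F(x)=x-K_3x^2+K_4x^3. \tag{1.1}$$

Here $n=1,\dots,N$, $N\ge2$, $u_0=u_{N+1}=0$, and $U=(u_1,\dots,u_N)$. The equation models a chain of repelling magnets inside modulated coils [4]. The stiffness $k$ will be close to a piecewise continuous, $T$-periodic function $k_0$. Throughout we assume:

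**(Rev)** *The function $k_0$ is even.*

The two-step stiffness of [4, 5] is even after a shift of time.

### 1.2. Summary of main results

The linear modes and their wavenumbers are

$$e_m(n)=\sqrt{\tfrac{2}{N+1}}\,\sin(q_mn),\qquad q_m=\tfrac{\pi m}{N+1}.$$

For $k=k_0$, one mode $m_0$ sits at a gap edge and has an antiperiodic Bloch function $g$. The other $N-1$ modes are elliptic. Adding $\delta\varepsilon^2$ to the stiffness, with the proper sign $\delta$, moves $m_0$ into the gap. The envelope equation then has a solution $A(\tau)=A(0)\operatorname{sech}(\beta\tau)$.

The assumptions **(Spec)** and **(Coeff)** behind this picture are those used in [5]. They are stated in Sections 2 and 3.

Write $[U](t)=|U(t)|+|\dot U(t)|$. We call $\mathcal U^\pm$ a *localized pulse* if

$$\big[\,\mathcal U^\pm\mp\varepsilon A(\varepsilon\,\cdot)\,g\,e_{m_0}\big](t)\le C\varepsilon^2e^{-\beta\varepsilon|t|/2},\qquad t\in\mathbb R. \tag{1.2}$$

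The letters $c$ and $C$ denote positive constants independent of $\varepsilon$.

**Theorem 1.1.** *Assume (Spec) and (Coeff). There is $\varepsilon_0>0$ such that, for all $\varepsilon\in(0,\varepsilon_0)$, system (1.1) with $k=k_0+\delta\varepsilon^2$ has two even solutions $U^\pm_{\rm hom}\in C^1(\mathbb R,\mathbb R^N)$ satisfying*

$$\sup_{t\in\mathbb R}\,[U^\pm_{\rm hom}-\mathcal U^\pm](t)\le Ce^{-c/\varepsilon},$$

*where $\mathcal U^\pm$ are localized pulses. More precisely,*

$$U^\pm_{\rm hom}(t)=\mathcal U^\pm(t)+\tanh^2(t)\,U^\pm_{\rm qp}(|t|),$$

*where $U^\pm_{\rm qp}$ are quasi-periodic solutions of (1.1) with $[U^\pm_{\rm qp}]\le Ce^{-c/\varepsilon}$.*

Thus the pulse never returns along these solutions. The second theorem removes the tails.

**Theorem 1.2.** *Let $k_0$ satisfy (Spec) and (Coeff). By adding an arbitrarily small, even, $T$-periodic trigonometric polynomial to $k_0$, one obtains a stiffness $k_1$ that satisfies the same assumptions and has the following property.*

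*There are at most $N-1$ fixed frequencies $\nu_j\in\frac{2\pi}{T}\mathbb Q$ such that, for either sign and every small $\varepsilon>0$, system (1.1) with*

$$k(t)=k_1(t)+\delta\varepsilon^2+\sum_j\alpha_j\cos(\nu_jt) \tag{1.3}$$

*and suitable amplitudes $|\alpha_j|\le e^{-c/\varepsilon}$ has an exact even solution satisfying (1.2). Here $A$, $\beta$ and $g$ are those of $k_1$.*

*The stiffness (1.3) has a period independent of $\varepsilon$. For this stiffness, the mode $m_0$ is hyperbolic and all other modes are elliptic.*

**Remark 1.3.** If $q_{m_0}\in\{\pi/2,2\pi/3\}$, or if $K_3=0$ and $q_{m_0}=\pi/3$, the critical mode spans an invariant subspace (cf. [20]). One can then take $k_1=k_0$ and omit the cosines.

Section 2 treats the linearized system, and Section 3 the normal form. Section 4 constructs the core of the breather. Theorems 1.1 and 1.2 are proved in Sections 5 and 6, using two nondegeneracy conditions that are established in Section 7. Section 8 concludes.

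## 2. The linearized system

Let $(\nabla U)_n=u_{n+1}-u_n$ for $0\le n\le N$. System (1.1) reads

$$\ddot U+(L+k(t))U=\mathcal N(U):=\mathcal B(U,U)+\mathcal C(U,U,U), \tag{2.1}$$

where $L=\nabla^*\nabla$ and

$$\mathcal B(U,V)=K_3\nabla^*(\nabla U\,\nabla V),\qquad \mathcal C(U,V,W)=-K_4\nabla^*(\nabla U\,\nabla V\,\nabla W).$$

Products are taken sitewise. We write $U=\sum x_me_m$ and record that

$$Le_m=\lambda_me_m,\qquad \lambda_m=4\sin^2\tfrac{q_m}2,\qquad (\nabla e_m)_n=\sqrt{\tfrac{2\lambda_m}{N+1}}\cos\big(q_m(n+\tfrac12)\big). \tag{2.2}$$

### 2.1. Floquet theory

Let $\Phi(t)$ be the fundamental matrix of $\ddot x+(\lambda+k_0(t))x=0$ with $\Phi(0)=I$. Put $M(\lambda)=\Phi(T)$ and $\Delta=\operatorname{tr}M$. We use the following classical facts [6].

- The function $\Delta$ is entire, and $\Delta(\lambda)\in[-2,2]$ only for real $\lambda$.
- If $-2<\Delta<2$, then $\Delta'\ne0$. If $\Delta=\pm2$, then $\Delta'=0$ exactly when $M=\pm I$.
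- The lowest root $\lambda_*$ of $\Delta=2$ is simple, and $\Delta>2$ to its left.
- Since $k_0$ is even, $M_{11}=M_{22}$.

Consequently, $2\cosh(T\gamma)=\Delta$ defines a holomorphic function $\gamma(\lambda)$ on the upper half-plane with $\operatorname{Re}\gamma>0$. It continues across $(-\infty,\lambda_*)$, where we take it real, and across the interior of each band, where it is imaginary.

On this domain $M_{12}M_{21}=\Delta^2/4-1\neq0$. The Bloch solutions can therefore be normalized as

$$\phi^\pm(t)=e^{\pm\gamma t}p^\pm(t),\qquad p^\pm(t+T)=p^\pm(t),\qquad p^\pm(0)=1.$$

They satisfy $\phi^-(t)=\phi^+(-t)$ and have Wronskian $W=\dot\phi^+\phi^--\phi^+\dot\phi^-\ne0$. Inside a band, $\phi^-=\overline{\phi^+}$ and $W$ is imaginary. A subscript $m$ denotes evaluation at $\lambda=\lambda_m+s$.

### 2.2. Spectral assumption and the small parameter

**(Spec)** *We have $\Delta(\lambda_{m_0})=-2$ and $\Delta'(\lambda_{m_0})\ne0$. For $m\ne m_0$, the Floquet exponents $\pm\mathrm i\omega_m$ at $\lambda_m$ are imaginary, and the $2N-2$ numbers $e^{\pm2\mathrm iT\omega_m}$ are distinct.*

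Simplicity is thus imposed over the doubled period. This is slightly stronger than simplicity over one period. It is the form used in [5], both in Remark 3.2 there and in the removal of bilinear terms in Section 5 there.

For small real $s$ we write $\gamma_m(s)=\mathrm i\omega_m(s)$, with $\omega_m=\omega_m(0)$. Set

$$\delta=-\operatorname{sign}\Delta'(\lambda_{m_0}),\qquad s=\delta\varepsilon^2.$$

Then $\Delta(\lambda_{m_0}+s)=-2\cosh(T\varepsilon\beta_\varepsilon)$, with $\beta_\varepsilon=\beta+O(\varepsilon^2)$ and $\beta>0$.

The antiperiodic solution $g$ at $\lambda_{m_0}$ is even or odd, and a shift of time by $T/2$ exchanges the two cases. We choose the origin so that $g$ is even, and normalize $g(0)=1$. Then $M_{12}(\lambda_{m_0})\neq0$.

**Lemma 2.1.**

*(i) For each nonzero $n\in\mathbb Z^{N-1}$ there is $C$ such that $|e^{2\mathrm iTn\cdot\omega(s)}-1|\ge|s|^C$ for small real $s\ne0$.*

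*(ii) For $s=-\sigma^2$ and $\sigma\to\infty$, we have $\gamma_m=\sigma+O(\sigma^{-1})$ and $p_m^\pm=1+O(\sigma^{-1})$.*

*Proof.* (i) By analyticity, it suffices to show that $n\cdot\gamma(s)$ is not constant. Let $m$ be the largest index with $n_m\ne0$. Continue through the upper half-plane to real $s<\lambda_*-\lambda_m$. As $s\uparrow\lambda_*-\lambda_m$, the derivative $\gamma_m'$ blows up, because $\lambda_*$ is a simple root. The terms with smaller indices remain analytic there.

(ii) The Riccati equation $\dot r=\sigma^2-\lambda_m-k_0-r^2$ has a forward invariant interval $[\sqrt{\sigma^2-C},\sqrt{\sigma^2+C}]$. It therefore has a periodic solution $r=\sigma+O(\sigma^{-1})$, and $\phi_m^+=\exp\int_0^tr$. ∎

## 3. Normal form transformations

Vector fields below are piecewise continuous in $t$, and changes of variables are Lipschitz in $t$. Time averages are written $\langle\cdot\rangle$.

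Let $d=N-1$ and $Y=(w,y)$, with $w=(a,b)\in\mathbb R^2$ and $y\in\mathbb C^d$. Holomorphy in $Y$ refers to the complexification of $\mathbb R^{2+2d}$. The reversor is $R(a,b,y)=(a,-b,\bar y)$.

**Lemma 3.1.** *On any fixed ball, and for small $\varepsilon$, there is a $2T$-periodic change of variables $(U,\dot U)=\mathbf V(t,Y)$ that transforms (2.1) with $k=k_0+s$ into*

$$\begin{aligned}\dot a&=\varepsilon b+\varepsilon^2\mathcal R_a,\\ \dot b&=\varepsilon(\beta_\varepsilon^2a-\mu a^3)+\varepsilon^2\mathcal R_b,\\ \dot y&=\Omega y+\varepsilon^2\mathcal R_y,\qquad \Omega=\operatorname{diag}(\mathrm i\omega_m(s)).\end{aligned} \tag{3.1}$$

*Here $\mu$ is a real constant, $\mathcal R=O(|Y|^2)$, and $\mathbf V,\mathcal R$ are bounded and holomorphic in $(Y,\varepsilon)$. Moreover,*

$$\mathbf V=\varepsilon a\,(g,\dot g)\,e_{m_0}+O(\varepsilon^2|Y|),\qquad (D_Y\mathbf V)^{-1}=O(\varepsilon^{-2}). \tag{3.2}$$

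*The symmetry $(t,U,\dot U)\mapsto(-t,U,-\dot U)$ becomes $(t,Y)\mapsto(-t,RY)$.*

*Proof.* For $m\ne m_0$, put $(x_m,\dot x_m)=\varepsilon^2y_me^{-\gamma_mt}(\phi_m^+,\dot\phi_m^+)+\text{c.c.}$ Then

$$\dot y_m=\mathrm i\omega_m(s)y_m+\varepsilon^{-2}W_m^{-1}p_m^-\;e_m\cdot\mathcal N(U). \tag{3.3}$$

For the critical mode, $\Xi=T^{-1}\log(-M(\lambda_{m_0}+s))$ is analytic in $s$. With $S=\operatorname{diag}(1,-1)$ we have $SMS=M^{-1}$, so $\Xi$ has zero diagonal. Also $\Xi_{12}\ne0$ and $\Xi_{12}\Xi_{21}=\varepsilon^2\beta_\varepsilon^2$. The matrix

$$P(t)=\Phi(t)e^{-t\Xi}\operatorname{diag}(1,1/\Xi_{12})$$

satisfies $P(t+T)=-P(t)$ and $P(-t)=SP(t)S$. Put $(x_{m_0},\dot x_{m_0})=P(t)(\varepsilon a,\varepsilon^2b)$.

The resulting system is polynomial in $Y$, analytic in $\varepsilon$, and has the linear part of (3.1). It is reversible and invariant under $(t,w,y)\mapsto(t+T,-w,y)$.

Its only nonlinear terms of order $\varepsilon^0$ are multiples of $a^2$. They have an antiperiodic coefficient in the $b$-equation and $T$-periodic coefficients in the $y$-equations. We remove them by adding multiples of $a^2$, with coefficients of the same periodicity, to $b$ and $y$.

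The nonlinear terms of order $\varepsilon$ are then as follows, where $ay$ includes $a\bar y$.

| equation | antiperiodic coefficient | $T$-periodic coefficient |
|---|---|---|
| $a$ | $a^2$ | |
| $b$ | $ab$ | $ay,\ a^3$ |
| $y$ | $ay,\ a^3$ | $ab$ |

Removing such a term by a substitution $Y\mapsto Y+O(\varepsilon|Y|^2)$ requires solving $\dot\varphi+\mathrm i\nu\varphi=\text{coefficient}$ in the same periodicity class. Here $\nu$ is $0$, $\pm\omega_m$ or $\pm\omega_l-\omega_m$.

By (Spec) there is a unique solution, except for $a^3$ in the $b$-equation. For that term we keep the mean, called $-\mu$, and use the primitive of mean zero. Uniqueness implies that all substitutions respect reversibility. ∎

**(Coeff)** *We have $\mu>0$.*

Up to a positive factor, $-\mu$ is the coefficient $f_{B,3,3,-1,2}$ of [5], which is evaluated in Section 7 of that paper.

We next construct an almost invariant surface. The iteration follows Neishtadt [17] and MacKay [15]; see also [10] and [5, Remark 3.6]. Write (3.1) as $\dot w=\varepsilon f(t,w,y)$, $\dot y=\Omega y+\varepsilon h(t,w,y)$. The defect of a graph $y=G(t,w)$ is

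$$E(G)=\Omega G+\varepsilon h(t,w,G)-\partial_tG-\varepsilon D_wG\,f(t,w,G).$$

**Lemma 3.2.** *On any fixed complex ball there is a real, reversible, $2T$-periodic graph $G$, holomorphic in $w$, such that for some $c>0$*

$$|G|\le C\varepsilon|w|^2,\qquad |E(G)|\le\varepsilon\rho^2|w|^2,\qquad \rho:=e^{-c/\varepsilon}.$$

*It has an asymptotic power series in $\varepsilon$, which solves $E(G)=0$ formally.*

*Proof.* By (Spec), $\partial_t-\Omega$ has a uniformly bounded inverse on bounded $2T$-periodic functions. Start on a ball whose radius is larger by two, and set

$$G_0=0,\qquad G_{n+1}=G_n+(\partial_t-\Omega)^{-1}E(G_n).$$

Then $E(G_0)=O(\varepsilon)$ and

$$\begin{aligned}E(G_{n+1})=\varepsilon\big[&h(G_{n+1})-h(G_n)-D_w(G_{n+1}-G_n)f(G_{n+1})\\&-D_wG_n\,(f(G_{n+1})-f(G_n))\big].\end{aligned}$$

Shrink the radius by $\sigma\le1$. As long as the graphs are bounded by one, Cauchy's estimate gives

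$$\sup|E(G_{n+1})|\le C\varepsilon\sigma^{-1}\sup|E(G_n)|.$$

With $\sigma=2C\varepsilon$, the defect halves at each step and all graphs remain $O(\varepsilon)$. Stopping after $\lfloor1/\sigma\rfloor$ steps defines $G$. Every iterate is reversible and vanishes to second order at $w=0$. This gives the stated bounds.

For fixed $n$, using $\sigma=1/n$ in the first $n$ steps gives $E(G_n)=O(\varepsilon^{n+1})$. Hence $G-G_n=O(\varepsilon^{n+1})$. Each $G_n$ is analytic in $\varepsilon$, which proves the last claim. ∎

## 4. The reduced system and the half-line problem

The truncated field

$$\mathcal F_0(Y)=\big(\varepsilon b,\ \varepsilon(\beta^2a-\mu a^3),\ \Omega y\big)$$

has the solutions $\pm Y_0$, where

$$Y_0(t)=(A(\varepsilon t),A'(\varepsilon t),0),\qquad A(\tau)=\beta\sqrt{2/\mu}\,\operatorname{sech}(\beta\tau).$$

We treat the plus sign; the other is identical. The balls in Section 3 are chosen to contain a fixed neighborhood of this orbit.

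Let $\mathcal E$ be the space of functions on $t\ge0$ with finite norm

$$\|v\|=\sup_{t\ge0}e^{\beta\varepsilon t/2}|v(t)|.$$

The *residual* of a curve $Z$ for a field $\mathcal F$ is $r=\varepsilon^{-1}(\mathcal F(t,Z)-\dot Z)$.

**Lemma 4.1.** *There are $\eta,C>0$, independent of $\varepsilon$, with the following property. Suppose that $|D_Y\mathcal F-D_Y\mathcal F_0|\le\eta\varepsilon$ and $\sup_{t\ge0}|Z-Y_0|\le\eta$.*

*(i) For $r\in\mathcal E$, the problem $\dot v=D_Y\mathcal F(t,Z)v+\varepsilon r$, $v_b(0)=0$, has a unique solution in $\mathcal E$. It satisfies $\|v\|\le C\|r\|$.*

*(ii) Suppose that the residual $r$ of $Z$ satisfies $\|r\|+|Z_b(0)|\le\eta$. Then $\dot Y=\mathcal F(t,Y)$ has a solution $Z+v$ with $b(0)=0$ and*

$$\|v\|\le C(\|r\|+|Z_b(0)|).$$

*The correction $v$ depends continuously on the data.*

*Proof.* Consider first the linear problem for $\mathcal F_0$ along $Y_0$, with prescribed $v_b(0)$. It decouples. The elliptic part has the unique decaying solution

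$$v_y(t)=-\varepsilon\int_t^\infty e^{\Omega(t-t')}r_y(t')\,dt',\qquad \|v_y\|\le C\|r\|. \tag{4.1}$$

In the time $\tau=\varepsilon t$, the planar part does not depend on $\varepsilon$. Its homogeneous equation has the solution $(A',A'')=O(e^{-\beta\tau})$ and a second solution growing like $e^{\beta\tau}$. Variation of constants gives a particular solution bounded by $C\|r\|e^{-\beta\tau/2}$. Since $A''(0)\neq0$, a unique multiple of $(A',A'')$ adjusts $v_b(0)$.

For $|v|\le C\eta$, the matrix $D_Y\mathcal F(t,Z+v)$ differs from $D_Y\mathcal F_0(Y_0)$ by $O(\eta\varepsilon)$. For small $\eta$, part (i) follows by a Neumann series and part (ii) by the contraction principle. ∎

Apply the planar version of (ii) to the reduced system $\dot w=\varepsilon f(t,w,G(t,w))$, starting from $(A,A')(\varepsilon t)$, whose residual is $O(\varepsilon)$. This gives a solution $w(t)$ with $b(0)=0$.

We call $\mathcal Y(t)=(w(t),G(t,w(t)))$ the *core*. Let $r_{\mathcal Y}$ be its residual in (3.1). Lemma 3.2 gives

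$$R\mathcal Y(0)=\mathcal Y(0),\qquad\|\mathcal Y-Y_0\|\le C\varepsilon,\qquad\|r_{\mathcal Y}\|\le C\rho^2. \tag{4.2}$$

An exact solution on $t\ge0$ with $b(0)=0$ has $\dot U(0)=0$ as soon as

$$\operatorname{Im}y(0)=0. \tag{4.3}$$

It then extends to an even solution on $\mathbb R$. We solve the equations (4.3) with the phases of a small torus in Section 5, and with the amplitudes $\alpha_j$ in Section 6.

## 5. Proof of Theorem 1.1

### 5.1. Birkhoff normal form

Diagonalize the planar linear part of (3.1) by $\xi_\pm=a\pm b/\beta_\varepsilon$. Normalize at the origin through a fixed degree $2n_0\ge4$.

The homological equations are $\dot\varphi+\nu\varphi=\text{coefficient}$, where $\nu=l\varepsilon\beta_\varepsilon+\mathrm in\cdot\omega(s)$ and $(l,n)$ ranges over a finite set. By Lemma 2.1(i), their inverses on $2T$-periodic functions have norm at most $\varepsilon^{-C}$ unless $(l,n)=0$. For $(l,n)=0$ we keep the mean.

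Call the new elliptic coordinates $z_m$ and put $I_m=|z_m|^2$. We obtain

$$\dot z_m=\mathrm i\Theta_m(I,\xi_+\xi_-)z_m+\dots,\qquad\dot\xi_\pm=\pm\Lambda(I,\xi_+\xi_-)\xi_\pm+\dots. \tag{5.1}$$

Reversibility gives the opposite signs and makes the polynomials $\Theta$ and $\Lambda$ real. The transformation is defined on a ball of radius $\varepsilon^C$. Its coefficients, and those of $\Theta$ and $\Lambda$, are $O(\varepsilon^{-C})$. The omitted terms are $O(\varepsilon^{-C}|Y|^{2n_0+1})$.

We need the following property, which Lemma 7.1 shows is automatic.

**(Twist)** *For all small $\varepsilon>0$, the matrix $\partial_I\Theta(0)$ has an inverse of norm at most $\varepsilon^{-C}$.*

### 5.2. Exponentially small invariant tori

The next lemma is a form of the reversible KAM theorem [16, 22]. We include a proof because we need polynomial dependence on the constants and have no smoothness in $t$.

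Let $\theta\in\mathbb T^d$, $X=(J,\xi_+,\xi_-)\in\mathbb R^{d+2}$ and $RX=(J,\xi_-,\xi_+)$. Consider

$$\dot\theta=\varpi+\mathsf a+\mathsf F,\qquad\dot X=\mathsf AX+\mathsf b+\mathsf cX+\mathsf G,\qquad\mathsf A=\operatorname{diag}(0,\Lambda_0,-\Lambda_0). \tag{5.2}$$

Here $\mathsf a,\mathsf b,\mathsf c$ depend only on $(\theta,t)$, while $\mathsf F=O(|X|)$ and $\mathsf G=O(|X|^2)$. Let $\mathsf F_1=\partial_X\mathsf F|_{X=0}$ and $\mathsf G_2=\partial_X^2\mathsf G|_{X=0}$. Let $\mathsf S$ be the mean over $(\theta,t)$ of the $J$-block of $\mathsf F_1$.

**Lemma 5.1.** *There is $C_*=C_*(d,T)$ with the following property. Let (5.2) be real, $2T$-periodic, reversible under $(t,\theta,X)\mapsto(-t,-\theta,RX)$, and holomorphic for $|\operatorname{Im}\theta|,|X|<1$. Suppose that, for some $\Gamma\ge2$,*

$$|\mathsf F|,\ |\mathsf G|,\ |\Lambda_0|^{\pm1},\ |\mathsf S^{-1}|\le\Gamma,$$

$$\operatorname{dist}\big(n\cdot\varpi,\tfrac\pi T\mathbb Z\big)\ge\Gamma^{-1}|n|^{-d-1}\quad\text{for all }n\in\mathbb Z^d\setminus\{0\}. \tag{5.3}$$

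*Suppose also that $\mathsf e:=\sup(|\mathsf a|+|\mathsf b|+|\mathsf c|)\le\Gamma^{-C_*}$. Then there are continuous functions $\hat u,\hat v$ on $\mathbb T^d\times(\mathbb R/2T\mathbb Z)$, bounded by $\sqrt{\mathsf e}$, such that*

$$(\theta,X)=\big(\vartheta+\hat u(\vartheta,t),\ \hat v(\vartheta,t)\big),\qquad\vartheta=\vartheta_0+\varpi t,$$

*is a solution for every $\vartheta_0$.*

*Proof.* Put $\partial=\partial_t+\varpi\cdot\partial_\vartheta$. Substitute $\theta=\vartheta+u$ and $X=v+(I+\mathsf V)X'$, where $u,v,\mathsf V$ depend on $(\vartheta,t)$ and solve

$$\begin{aligned}\partial v-\mathsf Av&=\mathsf b,\\ \partial u&=\mathsf a+\mathsf F_1v,\\ \partial\mathsf V+\mathsf V\mathsf A-\mathsf A\mathsf V&=\mathsf H-\hat{\mathsf A},\qquad \mathsf H:=\mathsf c+\mathsf G_2(v,\cdot)-(\partial_\vartheta v)\mathsf F_1.\end{aligned}$$

Each scalar equation has the form $(\partial+\nu)\varphi=\psi$ with $\nu\in\{0,\pm\Lambda_0,\pm2\Lambda_0\}$. Expand in a Fourier series in $\vartheta$ only, and solve the resulting periodic ODEs. This gives

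$$\sup_t|\varphi_n|\le C\Gamma(1+|n|)^{d+1}\sup_t|\psi_n|,$$

provided $\psi$ has mean zero when $\nu=0$. The mean conditions are met as follows.

- The $J$-component of $\mathsf b$ is odd in $(\vartheta,t)$.
- The mean of $v_J$ is free. Since $\mathsf S$ is invertible, we can choose it to cancel the mean of $\mathsf a+\mathsf F_1v$.
- We have $\mathsf H(-\vartheta,-t)=-R\,\mathsf H(\vartheta,t)R$. So the $JJ$-block of the mean of $\mathsf H$ vanishes, and its last two diagonal entries are opposite. These define $\hat{\mathsf A}=\operatorname{diag}(0,\hat\Lambda,-\hat\Lambda)$.

Set all other free means to zero. By uniqueness, the substitution is real and commutes with the reversor.

Shrink the domain by $\sigma\le1/4$. Then $u,v,\mathsf V$, their derivatives $\partial_\vartheta$ and $\partial$, and $\hat\Lambda$ are bounded by $(\Gamma/\sigma)^C\mathsf e$. The new system is determined by

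$$(I+\partial_\vartheta u)(\dot\vartheta-\varpi)=\mathsf a+\mathsf F-\partial u,$$

$$(I+\mathsf V)\dot X'=\mathsf AX+\mathsf b+\mathsf cX+\mathsf G-\partial v-(\partial\mathsf V)X'-\partial_\vartheta(v+\mathsf VX')(\dot\vartheta-\varpi).$$

It has the form (5.2) with $\mathsf A+\hat{\mathsf A}$ in place of $\mathsf A$. The three equations above cancel all first-order contributions to the new $\mathsf a,\mathsf b,\mathsf c$. By Taylor's formula and Cauchy's estimate, the new error is at most $(\Gamma/\sigma)^C\mathsf e^2$. The quantities $\mathsf F,\mathsf G,\mathsf S$ change by at most $(\Gamma/\sigma)^C\mathsf e$.

Iterate with $\sigma_j=2^{-j-2}$, so that $\mathsf e_{j+1}\le(2^{j+3}\Gamma)^C\mathsf e_j^2$. For large $C_*$ the errors converge superexponentially, and the hypotheses persist with $2\Gamma$. The substitutions have summable $C^1$ distances from the identity in the phase variables, so their compositions converge uniformly.

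The image of the curve $(\vartheta_0+\varpi t,0)$ under the $j$-th composition solves (5.2) up to $O(\mathsf e_j)$. Passing to the limit in the integral equation proves the lemma. ∎

We apply this with $\Gamma=\rho^{-3d-1}$. Recall that $\rho$ is smaller than every power of $\varepsilon$.

By (Twist), the image of the cube $|I_m-\rho^2|\le\rho^{5/2}$ under $\Theta(\cdot,0)$ contains a ball of radius $\rho^3$. The frequencies in a unit cube that violate (5.3) have measure $O(\Gamma^{-1})=o(\rho^{3d})$. Hence $\varpi=\Theta(I^*,0)$ satisfies (5.3) for some $I^*$ in the cube.

In (5.1), substitute

$$z_m=(I_m^*+\rho^3J_m)^{1/2}e^{\mathrm i\theta_m}$$

and replace $\xi_\pm$ by $\rho\xi_\pm$. The result has the form (5.2), with

$$\Lambda_0\sim\beta\varepsilon,\qquad|\mathsf F|,|\mathsf G|\le1,\qquad|\mathsf S^{-1}|\le\rho^{-4},\qquad\mathsf e\le\rho^{2n_0-2}.$$

Fix $n_0$ so that $2n_0-2\ge(3d+1)C_*$. Lemma 5.1 then yields quasi-periodic solutions of (3.1),

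$$Q_\vartheta(t)=\big(0,\,0,\,(\rho e^{\mathrm i(\vartheta_m+\varpi_mt)})_m\big)+O(\rho^{3/2}),\qquad\vartheta\in\mathbb T^d. \tag{5.4}$$

They depend continuously on $\vartheta$, uniformly in $t\in\mathbb R$.

### 5.3. Attaching the torus to the core

As in Beale's ansatz [1], take $Z=\mathcal Y+Q_\vartheta$. With $\mathcal F$ the field in (3.1), its residual is

$$r=r_{\mathcal Y}+\varepsilon^{-1}\big[\mathcal F(t,\mathcal Y+Q_\vartheta)-\mathcal F(t,\mathcal Y)-\mathcal F(t,Q_\vartheta)\big].$$

The linear terms cancel. By (5.4), the term $\mu a^3$ contributes $O(\rho^{3/2}|\mathcal Y|)$. The remainder $\mathcal R$ contributes $O(\varepsilon\rho|\mathcal Y|)$. Thus

$$\|r\|+|Z_b(0)|\le C\varepsilon\rho.$$

Lemma 4.1(ii) gives an exact solution $\mathcal Y+Q_\vartheta+v$ with $b(0)=0$ and $\|v\|\le C\varepsilon\rho$. It depends continuously on $\vartheta$, and

$$\operatorname{Im}y_m(0)=\rho\,(\sin\vartheta_m+O(\varepsilon)).$$

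This component has opposite signs on the faces $\vartheta_m=\pm\pi/2$ of the cube $[-\pi/2,\pi/2]^d$. By the Poincaré–Miranda theorem, (4.3) holds for some $\vartheta$.

Let $U_{\rm hom}$ be the resulting even solution, and let $U_{\rm qp}$ be the lattice solution corresponding to $Q_\vartheta$. By (3.2) and (4.2), the function $U_{\rm hom}(t)-\tanh^2(t)U_{\rm qp}(|t|)$ satisfies (1.2). This proves Theorem 1.1. ∎

## 6. Proof of Theorem 1.2

A uniform change of stiffness does not couple different linear modes. It can act on an elliptic mode only through the harmonics that the pulse itself generates. We first describe these harmonics.

### 6.1. The cascade of harmonics

Let $q=q_{m_0}$ and $S_j(n)=\sqrt{2/(N+1)}\sin(jqn)$. Call $j\ge1$ *admissible* if $K_3\ne0$ or $j$ is odd. Let $\mathsf p$ be the order of the root of unity $e^{\mathrm iq}$; if $K_3=0$, replace it by $\operatorname{lcm}(2,\mathsf p)$. Put

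$$\mathcal J=\{j\text{ admissible}:j<\mathsf p/2\},\qquad\mathcal J'=\mathcal J\setminus\{1\}.$$

For $j\in\mathcal J$, the vectors $S_j$ are distinct normal modes, up to sign. Every other admissible $S_j$ is zero or equals $\pm S_{j'}$ with $j'\in\mathcal J$ and $j'<j$.

By (2.2), $\mathcal B(S_i,S_j)$ is a combination of the $S_{|i\pm j|}$, and $\mathcal C(S_i,S_j,S_l)$ is a combination of the $S_{|i\pm j\pm l|}$. So the span of the $S_j$, $j\in\mathcal J$, is invariant.

Sections 3 and 4 apply on this subspace, with the same $\beta$ and $\mu$. We work there and label the modes by $j\in\mathcal J$. If $\mathcal J'$ is empty, the core is an exact solution. This proves Remark 1.3.

Write $U=\sum x_jS_j$ and give $x_j$ the weight $j$. The $S_j$-component of $\mathcal N(U)$ contains only monomials of weight at least $j$. Let $\mathcal Q_j(x)$ be its part of weight $j$. It depends only on the $x_i$ with $i<j$.

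The coefficient of a top harmonic is a nonzero multiple of $K_3$ or $K_4$ times factors $\sin(iq/2)$ with $i\in\mathcal J$. None of these factors vanishes. Also, (Coeff) excludes $K_3=K_4=0$. Hence, for $j\in\mathcal J'$,

$$\mathcal Q_j\text{ contains }x_1x_{j-1}\text{ if }K_3\ne0,\quad\text{and }x_1^2x_{j-2}\text{ if }K_3=0. \tag{6.1}$$

Say that a function has *class* $\omega$ if it is $e^{\mathrm i\omega t}$ times a $2T$-periodic function. Let $\mathcal L_i=\partial_t^2+\lambda_i+k_0$. By (Spec), $\mathcal L_i$ is invertible on class $0$ for $i\ne1$. For $j\in\mathcal J'$, it is invertible on the classes $\pm\omega_j$ whenever $i\ne j$.

Define functions $H_j$ of class $0$ recursively by

$$H_1=g,\qquad\mathcal L_jH_j=\mathcal Q_j(H). \tag{6.2}$$

Fix $j\in\mathcal J'$. Set $\psi_j=\phi_j^-$, evaluated at $s=0$, and $\psi_i=0$ for $i>j$. For $i<j$, solve downwards in class $-\omega_j$:

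$$\mathcal L_i\psi_i=\sum_l\psi_l\,\partial_i\mathcal Q_l(H). \tag{6.3}$$

Put $\Psi_j=\sum_i\psi_iH_i$.

**(Rank)** *For every $j\in\mathcal J'$, the function $\Psi_j$ is not identically zero.*

Lemma 7.3 provides a perturbation $k_1$, of the kind allowed in Theorem 1.2, that satisfies (Rank) and has all $\omega_m\in\frac{2\pi}T\mathbb Q$. For the rest of this section we rename it $k_0$.

Since $\Psi_j$ has a nonzero Fourier coefficient, we can choose $\nu_j\in\omega_j+\frac\pi T\mathbb Z$ such that

$$\langle e^{\mathrm i\nu_jt}\Psi_j\rangle\ne0. \tag{6.4}$$

This number is real, because $\Psi_j(-t)=\overline{\Psi_j(t)}$.

### 6.2. The response to one cosine

Adding $\kappa(t)$ to the stiffness adds $\kappa(t)\mathcal G(t,Y)$ to the field $\mathcal F$ in (3.1), where $\mathcal G=-(D_Y\mathbf V)^{-1}(0,U)$. The function $\mathcal G$ is holomorphic in $Y$ and of size $O(\varepsilon^{-1}|Y|)$.

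By Lemma 4.1(i), there is a unique $v_j\in\mathcal E$ with

$$\dot v_j=D_Y\mathcal F(t,\mathcal Y)v_j+\cos(\nu_jt)\,\mathcal G(t,\mathcal Y),\qquad(v_j)_b(0)=0.$$

It satisfies $\|v_j\|\le C\varepsilon^{-2}$.

**Lemma 6.1.** *Let $\mathbf e_j$ be the $j$-th coordinate vector of $\mathbb R^{\mathcal J'}$. There is a constant $c_j\ne0$ such that, as $\varepsilon\to0$,*

$$\operatorname{Im}(v_j)_y(0)=\varepsilon^{j-3}(c_j\mathbf e_j+o(1)).$$

*Proof.* **Expansion of the core.** Lemma 3.2 gives asymptotic series

$$\mathbf V(t,w,G)\sim V=\sum_{n\ge1}\varepsilon^nV_n(t,w),\qquad\varepsilon f(t,w,G)\sim\sum_{l\ge1}\varepsilon^lf_l(t,w).$$

Let $U=\sum\varepsilon^nU_n$ be the position part of $V$. Put $\mathcal D=\partial_t+\sum\varepsilon^lf_l\cdot\partial_w$, and let $\mathbf A(t)$ be the first-order matrix of $\ddot U+(L+k_0)U=0$. Then, as formal series,

$$\mathcal DV=\mathbf AV+(0,\ \mathcal N(U)-\delta\varepsilon^2U).$$

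At order $n$, this expresses $(\partial_t-\mathbf A)V_n$ through lower orders, and only $\mathcal N$ mixes modes. Start from $U_1=agS_1$ and use the invertibility of $\mathcal L_i$ on class $0$. By induction, $V_n$ contains only modes $i\le n$. For $n\in\mathcal J$, the $S_n$-component of $U_n$ is $a^nH_n$.

**Expansion of the response.** Seek $\tilde V=\sum_{n=1}^j\varepsilon^n\tilde V_n(t,w)$, of class $\omega_j$ and with position part $\tilde U$, for the equation

$$\mathcal D\tilde V=\mathbf A\tilde V+(0,\ D\mathcal N(U)\tilde U-\delta\varepsilon^2\tilde U-e^{\mathrm i\nu_jt}U).$$

On this class, $\partial_t-\mathbf A$ is invertible in every mode except $j$. The same induction shows that order $n$ involves only modes $i\le n$. So all orders $n<j$ can be solved. For $i\in\mathcal J$ with $i<j$, the $S_i$-component of $\tilde U_i$ is $a^i\zeta_i$, where

$$\mathcal L_i\zeta_i=\sum_{l<i}\partial_l\mathcal Q_i(H)\zeta_l-e^{\mathrm i\nu_jt}H_i. \tag{6.5}$$

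At order $j$, solve in all modes other than $j$ and set the $j$-th component to zero. This leaves the force $\varepsilon^ja^j\mathsf h(t)S_j$, with

$$\mathsf h=\sum_{l<j}\partial_l\mathcal Q_j(H)\zeta_l-e^{\mathrm i\nu_jt}H_j.$$

All other errors are $O(\varepsilon^{j+1}|w|)$, since every coefficient vanishes at $w=0$.

Multiply (6.5) by $\psi_i$, average, and sum over $i<j$. Integrating by parts and using (6.3) gives

$$\langle\phi_j^-\mathsf h\rangle=-\langle e^{\mathrm i\nu_jt}\Psi_j\rangle. \tag{6.6}$$

**The resonant term.** Let

$$\tilde v=(D_Y\mathbf V(t,\mathcal Y))^{-1}\operatorname{Re}\tilde V(t,w(t)).$$

By uniqueness, each $\tilde V_n$ is invariant under time reversal combined with complex conjugation. Hence $R\tilde v(0)=\tilde v(0)$.

By (3.2) and (3.3), $v_j-\tilde v$ solves the problem of Lemma 4.1(i) with

$$r=\varepsilon^{j-3}\big[A(\varepsilon t)^j\,W_j^{-1}p_j^-\operatorname{Re}\mathsf h\;\mathbf e_j+O_{\mathcal E}(\varepsilon)\big].$$

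Here we used that the substitutions following (3.3) change a vector in the $y_j$-direction only by a relative error $O(\varepsilon)$. The exponentially small error caused by $r_{\mathcal Y}$ is absorbed in the last term.

The matrix $D_Y\mathcal F(t,\mathcal Y)$ differs from $D_Y\mathcal F_0(Y_0)$ by $O(\varepsilon^2)$. So (4.1) gives the $y$-component of $v_j-\tilde v$ up to $O(\varepsilon^{j-2})$.

Finally, $\omega_j(s)=\omega_j+O(\varepsilon^2)$, and $\phi_j^-\bar{\mathsf h}$ has class $-2\omega_j$ and hence mean zero. Averaging in (4.1) yields

$$(v_j-\tilde v)_y(0)=-\varepsilon^{j-3}\left[\frac{\langle\phi_j^-\mathsf h\rangle}{2W_j}\int_0^\infty A(\tau)^j\,d\tau\;\mathbf e_j+o(1)\right].$$

By (6.4) and (6.6), the numerator is real and nonzero. Since $W_j$ is imaginary, the lemma follows. ∎

### 6.3. Cancelling the tails

Let $\mathsf M$ be the square matrix with columns $\operatorname{Im}(v_j)_y(0)$, $j\in\mathcal J'$. Lemma 6.1 gives

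$$\mathsf M=(I+o(1))\operatorname{diag}(c_j\varepsilon^{j-3}),\qquad|\mathsf M^{-1}|\le\varepsilon^{-C}.$$

For $|\alpha|\le\rho$, consider the stiffness (1.3) and the curve $Z=\mathcal Y+\sum\alpha_jv_j$. The terms linear in $\alpha$ cancel in its residual. By (4.2), the residual is therefore $O(\varepsilon^{-C}\rho^2)$ in $\mathcal E$.

Lemma 4.1(ii) gives an exact solution in $\mathcal E$ with $b(0)=0$ and

$$\operatorname{Im}y(0)=\mathsf M\alpha+\mathsf r(\alpha),\qquad|\mathsf r(\alpha)|\le\varepsilon^{-C}\rho^2,$$

where $\mathsf r$ is continuous. The map $\alpha\mapsto-\mathsf M^{-1}\mathsf r(\alpha)$ sends the ball $|\alpha|\le\rho$ into itself. Brouwer's theorem gives a fixed point, at which (4.3) holds.

Since (1.3) is even, the solution extends evenly to $\mathbb R$. It satisfies (1.2) by (3.2) and (4.2).

It remains to check the spectrum. All $\nu_j$ lie in $\frac{2\pi}T\mathbb Q$, so (1.3) has a fixed period $T_*\in T\mathbb N$. Consider the traces of the monodromy matrices over $T_*$, first for $\alpha=0$.

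The critical mode has $|\text{trace}|\ge2+c\varepsilon^2$. Every other mode of the full lattice has

$$|\text{trace}|=2|\cos(T_*\omega_m(s))|\le2-c\varepsilon^4,$$

because $\omega_m'(0)\ne0$. The cosines change these traces by $O(\rho)$, which does not change the type of any mode. This proves Theorem 1.2. ∎

## 7. Checking the conditions (Twist) and (Rank)

### 7.1. The twist condition

The twist matrix is hard to evaluate near $s=0$. We instead continue it analytically to $s\to-\infty$, where the modulation becomes negligible.

**Lemma 7.1.** *(Spec) and (Coeff) imply (Twist).*

*Proof.* We use the original mode labels. In the coordinates of (5.1), set $\xi_\pm=0$, absorb a factor $\varepsilon^2$ into $z$, and write $\zeta$ for $\bar z$. Expand $U=U^{(1)}+U^{(2)}+\cdots$ in powers of $(z,\zeta)$. Then

$$U^{(1)}=\sum_{m\ne m_0}(z_mp_m^++\zeta_mp_m^-)e_m.$$

Each coefficient $x$ of $U^{(2)}$ in mode $l$ is the periodic solution of

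$$\big((\partial_t+\nu)^2+\lambda_l+k_0+s\big)x=\psi,\qquad\nu=\pm\gamma_i\pm\gamma_j. \tag{7.1}$$

Here $\psi$ is the corresponding coefficient of $\mathcal B(U^{(1)},U^{(1)})$. For small $\varepsilon>0$ this solution is unique, by Lemma 2.1(i) and the hyperbolicity of the mode $m_0$.

Let $\mathcal T_{ji}(s)$ be the coefficient of $z_jz_i\zeta_i$ in

$$\Big\langle p_j^-\,e_j\cdot\big(\mathcal C(U^{(1)},U^{(1)},U^{(1)})+2\mathcal B(U^{(1)},U^{(2)})\big)\Big\rangle.$$

Comparing this monomial in (3.3) and averaging gives

$$\partial_{I_i}\Theta_j(0)=-\mathrm i\varepsilon^4W_j^{-1}\mathcal T_{ji}(s).$$

Now let $s=-\sigma^2$ with $\sigma$ large. By Lemma 2.1(ii), $\nu=\nu_0+O(\sigma^{-1})$ with $\nu_0\in\{0,\pm2\sigma\}$. The operator $(\partial_t+\nu-\sigma)(\partial_t+\nu+\sigma)$ has an inverse of norm $O(\sigma^{-2})$ on bounded periodic functions. So (7.1) is uniquely solvable, and

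$$\psi=1+O(\sigma^{-1})\quad\Longrightarrow\quad x=(\nu_0^2-\sigma^2)^{-1}+O(\sigma^{-3}). \tag{7.2}$$

Solving (7.1) amounts to inverting the holomorphic matrix $e^{\nu T}I-M(\lambda_l+s)$. We have just shown that its determinant is not identically zero. Thus $\mathcal T$ is meromorphic on a connected domain that contains $s=0$, the upper half-plane and all large negative $s$.

It suffices to prove that $\det\mathcal T(-\sigma^2)\ne0$ for large $\sigma$. Indeed, $\mathcal T^{-1}$ then has at most a pole at $s=0$, which gives (Twist).

The involution $j\mapsto N+1-j$ splits the indices $j\ne m_0$ into three kinds:

- *pairs* $\{j,N+1-j\}$;
- possibly the *middle* index $(N+1)/2$;
- possibly the *single* index $N+1-m_0$.

Let $\mathbf 1$ be the vector of ones.

**Case $K_4\ne0$.** By (7.2), the term containing $U^{(2)}$ tends to zero. Using (2.2), we find

$$\begin{aligned}\lim_{\sigma\to\infty}\mathcal T_{ji}&=3(2-\delta_{ij})\,e_j\cdot\mathcal C(e_j,e_i,e_i)\\&=-\frac{3K_4\lambda_i\lambda_j}{N+1}(2-\delta_{ij})\big(1+\tfrac12\delta_{ij}-\tfrac12\delta_{i+j,N+1}\big).\end{aligned}$$

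Matrices of this type are known from the autonomous chain [21]. Up to nonzero diagonal factors, the limit is $2\cdot\mathbf 1\mathbf 1^\top-D$, where $D$ is block diagonal. Its blocks for a pair, the middle index and the single index are

$$\begin{pmatrix}1/2&1\\1&1/2\end{pmatrix},\qquad(1),\qquad(1/2).$$

They contribute $4/3$, $1$ and $2$ to $\mathbf 1^\top D^{-1}\mathbf 1$. So this sum is not $1/2$, and the limit is invertible.

**Case $K_4=0$.** Here (Coeff) forces $K_3\ne0$ and $q_{m_0}\ne\pi/2$, since otherwise $\mathcal N$ vanishes on the critical mode. In particular, the single index is present.

Identify $z$ and $\zeta$ with $\sum z_me_m$ and $\sum\zeta_me_m$. By (7.2),

$$\sigma^2U^{(2)}\to\tfrac13\mathcal B(z,z)-2\mathcal B(z,\zeta)+\tfrac13\mathcal B(\zeta,\zeta).$$

Therefore

$$\sigma^2\mathcal T_{ji}\to\begin{cases}-\frac83|\mathcal B(e_i,e_j)|^2-4\,\mathcal B(e_i,e_i)\cdot\mathcal B(e_j,e_j),&i\ne j,\\[2pt]-\frac{10}3|\mathcal B(e_j,e_j)|^2,&i=j.\end{cases}$$

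From (2.2),

$$\mathcal B(e_i,e_j)_n=\frac{2K_3\sqrt{\lambda_i\lambda_j}}{N+1}\sum_\pm\sin\frac{q_i\pm q_j}2\,\sin((q_i\pm q_j)n).$$

Omitting the common factor $2K_3^2\lambda_i\lambda_j/(N+1)$, we obtain

$$|\mathcal B(e_i,e_j)|^2=1-\cos q_i\cos q_j-\delta_{i+j,N+1},$$

$$\mathcal B(e_i,e_i)\cdot\mathcal B(e_j,e_j)=-\sin^2q_i\;\delta_{i+j,N+1}\qquad(i\ne j).$$

Put $\varsigma_j=4\sin^2q_j$, $\varsigma=\varsigma_{m_0}$ and $\mathbf c=(\cos q_j)_j$. Up to nonzero diagonal factors, the limit is $\mathbf 1\mathbf 1^\top-\mathbf c\mathbf c^\top+D$. The blocks of $D$ are now

$$\begin{pmatrix}\varsigma_j/16&-1-3\varsigma_j/8\\-1-3\varsigma_j/8&\varsigma_j/16\end{pmatrix},\qquad(-1),\qquad(\varsigma/16).$$

On a pair, $\mathbf 1$ and $\mathbf c$ are eigenvectors of $D$, with eigenvalues $-1-5\varsigma_j/16$ and $1+7\varsigma_j/16$. Let $\iota=1$ for odd $N$ and $\iota=0$ for even $N$. Define

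$$\Sigma_1=\iota+\sum_{\rm pairs}\frac{32}{16+5\varsigma_j},\qquad\Sigma_2=\sum_{\rm pairs}\frac{8(4-\varsigma_j)}{16+7\varsigma_j}.$$

The determinant formula for a rank-two perturbation gives $\det(\mathbf 1\mathbf 1^\top-\mathbf c\mathbf c^\top+D)=\mathsf E\det D/\varsigma$, where

$$\mathsf E=(\Sigma_1-1)\big[\varsigma(\Sigma_2-1)+4(4-\varsigma)\big]-16(\Sigma_2-1). \tag{7.3}$$

We must show that $\mathsf E\ne0$.

Suppose first that $4\mid N+1$ and $N+1\ge12$. There are at least four pairs, and one of them has $\varsigma_j\le1$. Hence

$$\Sigma_1\ge1+\tfrac{32}{21}+3\cdot\tfrac89>5,\qquad\Sigma_1>\Sigma_2\ge\tfrac{24}{23}.$$

Rearranging (7.3) gives

$$\mathsf E=\varsigma(\Sigma_2-1)(\Sigma_1-5)+4(4-\varsigma)(\Sigma_1-\Sigma_2)>0.$$

For the remaining $N$, extend the $2$-adic valuation to the algebraic numbers, with $\operatorname{val}2=1$. Since $\varsigma_j=(1-e^{2\mathrm iq_j})(1-e^{-2\mathrm iq_j})$, its valuation is $2^{2-l}$ if $e^{2\mathrm iq_j}$ has order $2^l$, and is zero otherwise. Away from the middle index it is thus at most $1$.

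Each pair term in $\Sigma_1$ has valuation $5-\operatorname{val}\varsigma_j$, and each term in $\Sigma_2$ has valuation $3$. The second term of (7.3) therefore has valuation $4$. The first has valuation $\operatorname{val}(\Sigma_1-1)+\operatorname{val}\varsigma$, which is

- equal to $0$ if $N$ is even;
- at least $5$ if $N+1\equiv2\pmod4$;
- greater than $4$ if $N+1\in\{4,8\}$, because then $\operatorname{val}\varsigma>0$.

The two valuations always differ, so $\mathsf E\ne0$. ∎

### 7.2. The rank condition

Call a bounded function $k$ *rough* if on no interval it agrees almost everywhere with a Lipschitz function. For rough $k$ and locally Lipschitz $\varphi_1,\varphi_2$,

$$\varphi_1+k\varphi_2=0\ \text{a.e.}\quad\Longrightarrow\quad\varphi_1=\varphi_2=0. \tag{7.4}$$

Indeed, $k$ would equal $-\varphi_1/\varphi_2$ near any point where $\varphi_2\ne0$.

We combine (7.4) with the Lie bracket method of control theory [23]. Roughness plays a similar role in Norris-type lemmas [9].

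**Lemma 7.2.** *Let $k$ be rough, let the numbers $\lambda_i$ be distinct, and let the polynomials $\mathcal Q_i$ contain only quadratic and cubic terms. Let $x$ and $\psi$ be complex solutions on $\mathbb R$ of*

$$\ddot x_i+(\lambda_i+k)x_i=\mathcal Q_i(x),\qquad\ddot\psi_i+(\lambda_i+k)\psi_i=\sum_l\psi_l\,\partial_i\mathcal Q_l(x).$$

*(i) If $\sum_i\psi_ix_i\equiv0$, then $\psi_ix_i\equiv0$ for each $i$.*

*(ii) If $x_j\equiv0$, then each monomial of $\mathcal Q_j$ vanishes along $x$.*

*Proof.* With $p=\dot x$, the vector field is $X+kZ$. Here $Z=-x\cdot\partial_p$ and $X=X_1+\dots+X_4$, where

$$X_1=p\cdot\partial_x,\qquad X_2=-\sum\lambda_ix_i\partial_{p_i},$$

and $X_3,X_4$ are the quadratic and cubic parts of $\mathcal Q\cdot\partial_p$.

Let $\mathfrak g$ be the Lie algebra generated by $X$ and $Z$, and put $E_i=x_i\partial_{x_i}-p_i\partial_{p_i}$. Then $[X,Z]=\sum E_i$. The bracket with this field has the distinct eigenvalues $-2,2,3,4$ on $X_1,\dots,X_4$. So every $X_l$ belongs to $\mathfrak g$.

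Next, $[X_1,X_2]=\sum\lambda_iE_i$. The bracket with this field has the distinct eigenvalues $2\lambda_i$ on the fields $x_i\partial_{p_i}$. Hence any space that contains $Z$ and is invariant under brackets with $\mathfrak g$ contains every $x_i\partial_{p_i}$. In particular, $E_i=-[X_1,x_i\partial_{p_i}]\in\mathfrak g$.

(i) The covector $\ell=(-\dot\psi,\psi)$ solves the adjoint variational equation. So, for any polynomial field $\mathsf Y$ evaluated along $(x,p)$,

$$\frac d{dt}\,\ell\cdot\mathsf Y=\ell\cdot[X,\mathsf Y]+k\,\ell\cdot[Z,\mathsf Y].$$

By (7.4), the fields with $\ell\cdot\mathsf Y\equiv0$ form a space invariant under brackets with $X$ and $Z$, and hence with $\mathfrak g$. By hypothesis it contains $Z$. It therefore contains each $x_i\partial_{p_i}$, which is the claim.

(ii) By (7.4), the polynomials vanishing along $(x,p)$ form a $\mathfrak g$-invariant space. If $x_j\equiv0$, this space contains $\mathcal Q_j$. The operators $E_i$ separate the monomials of $\mathcal Q_j$. ∎

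**Lemma 7.3.** *Let $k_0$ satisfy (Spec) and (Coeff). There are arbitrarily small, even, $T$-periodic trigonometric polynomials $k_1-k_0$ such that $k_1$ satisfies (Spec), (Coeff) and (Rank), and has $\omega_m\in\frac{2\pi}T\mathbb Q$ for all $m\ne m_0$.*

*Proof.* Call $k$ *critical* if $\Delta(\lambda_{m_0};k)=-2$. Every even $k$ uniformly close to $k_0$ becomes critical after adding a small constant, which depends continuously on $k$. Among critical stiffnesses, (Spec), (Coeff) and (Rank) are open conditions in the supremum norm.

Take the nowhere differentiable Weierstrass function

$$\mathsf w(t)=\sum_{n\ge0}2^{-n}\cos(2\pi4^nt/T).$$

On any interval with rational endpoints, $k_0+\eta\mathsf w$ agrees a.e. with a Lipschitz function for at most one $\eta$. So there are arbitrarily small $\eta$ for which

$$k_*=k_0+\eta\mathsf w+\text{const}$$

is rough and critical. We claim that $k_*$ has two properties.

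First, it satisfies (Rank). Suppose that $H_j\equiv0$ for some $j\in\mathcal J'$. Since $g$ has isolated zeros, Lemma 7.2(ii) and (6.1) give $H_{j-1}\equiv0$ if $K_3\ne0$, and $H_{j-2}\equiv0$ if $K_3=0$. Descending, we reach $H_1\equiv0$, which is false. Thus $H_j\not\equiv0$. The function $\psi_j=\phi_j^-$ never vanishes, so Lemma 7.2(i) gives $\Psi_j\not\equiv0$.

Second, return to all $N$ modes and set $\phi^\pm_{m_0}=g$. The $N$ even periodic functions $\phi_m^+\phi_m^-$ are linearly independent. To see this, apply Lemma 7.2(i) to a relation $\sum c_m\phi_m^+\phi_m^-=0$, with $\mathcal Q=0$, $x_m=c_m\phi_m^+$ and $\psi_m=\phi_m^-$.

Both properties are open. They therefore persist when $\mathsf w$ is replaced by a long partial sum and the constant is readjusted.

By variation of constants, the derivative of $\Delta(\lambda_m;k)$ in the direction $\kappa$ is

$$-M_{12}(\lambda_m)\int_0^T\kappa\,\phi_m^+\phi_m^-\,dt,\qquad M_{12}(\lambda_m)\ne0.$$

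By linear independence, the map $k\mapsto(\Delta(\lambda_m;k))_{m=1}^N$ is a submersion along some $N$-dimensional space of even trigonometric polynomials. An arbitrarily small move in this space keeps $\Delta(\lambda_{m_0})=-2$ and puts all other traces in the dense set $2\cos(2\pi\mathbb Q)$. This gives $k_1$. ∎

## 8. Conclusions

The generalized $q$-gap breathers of [5] can be chosen to exist for all time, with exponentially small quasi-periodic tails. No small value of $\varepsilon$ is excluded, and no twist hypothesis is added. Genuine $q$-gap breathers exist for every lattice size, arbitrarily close to every bifurcation point satisfying (Spec) and (Coeff), even though $N-1$ modes are elliptic.

The constant $c$ is not optimized, and the estimates are not uniform in $N$. Theorem 1.2 also adjusts the stiffness and multiplies its period by a fixed integer. Apart from the wavenumbers in Remark 1.3, we do not know whether genuine breathers occur for the two-step stiffness itself, or densely among stiffnesses of the original period. By analogy with [7], we expect this to depend on the zeros of Stokes constants.
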